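\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,hyperref,lmodern}
\usepackage[a4paper,margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assume}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\allowdisplaybreaks

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\davg}{{\rm d}_{\rm avg}}
\newcommand{\ddia}{{\rm d}_{\diamond}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}

\begin{document}

\title{Optimal Query Rates for Learning Unitaries\\ of Bounded Gate Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Process tomography reconstructs an unknown unitary $U$ from experiments
that call it as a black box. When $U$ acts on $n$ qubits and is made of
$G$ two-qubit gates, Zhao et al.~\cite{zhao} showed that the number of
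queries needed for average-case error $\eps$ lies between $G/\eps$ and
$G\min\{1/\eps^2,\sqrt{2^n}/\eps\}$, up to logarithms. They asked whether
the dependence on $\eps$ can be improved without a dimensional factor. We
prove that it cannot, unless $U^\dagger$ may also be queried. For $G$
between a polylogarithmic threshold and $2^{n/5}$, and for every small
$\eps$, the optimal rate with queries to $U$ alone is
$\min\{G/\eps^2,\sqrt{G2^n}/\eps\}$, up to logarithms. With queries to
$U^\dagger$ it becomes $G/\eps$. In diamond distance, the known bounds were
$\sqrt{2^n}/\eps$ and $G2^n/\eps$. For $n^2\lesssim G\le 2^{n/5}$ we show
that the optimal rate without $U^\dagger$ is $2^n/\eps$, again up to
logarithms. The upper bounds hold for arbitrary finite classes of unitaries.
\end{abstract}

\section{Introduction}

The evolution of a closed quantum system is described by a unitary matrix
$U$, and estimating this matrix is a basic step in the characterization of
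a quantum device. The experimenter may prepare any state, apply $U$ to a
part of it, interleave known operations, and measure. The cost of the
procedure is the number of applications of $U$, called queries.

For an arbitrary unitary in dimension $d=2^n$, Haah, Kothari, O'Donnell
and Tang~\cite{hkot} proved that $\Theta(d^2/\eps)$ queries are necessary and
sufficient for error $\eps$ in diamond distance. The dependence $1/\eps$ is
known as Heisenberg scaling, as opposed to the $1/\eps^2$ obtained by
repeating a fixed experiment. The factor $d^2$ is prohibitive, so one looks
for structured models in which it disappears while Heisenberg scaling
remains. This has been achieved for local Hamiltonians~\cite{htfs}, for
unitaries of small Pauli dimensionality~\cite{gl} and for fermionic linear
optics~\cite{cz}.

A much more general model assumes only that $U$ is a circuit of $G$ unknown
two-qubit gates at unknown positions. It was studied by Zhao, Lewis, Kannan,
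Quek, Huang and Caro~\cite{zhao}. Let $Q_{\rm avg}$ and $Q_\diamond$ be the
query complexities in average-case and in diamond distance (definitions are
in Section~\ref{setup}). Their Theorems~3 and~4 give, up to logarithms and
for $G$ at least a constant multiple of $n$,
\begin{equation}
\label{known}
\frac{G}{\eps}\lesssim Q_{\rm avg}\lesssim
\min\left\{\frac{G}{\eps^2},\frac{G\sqrt d}{\eps}\right\},
\qquad
\frac{\sqrt d}{\eps}\lesssim Q_\diamond\lesssim\frac{Gd}{\eps}.
\end{equation}
The covering argument behind the upper bounds was extended to the agnostic
setting in~\cite{wlkd}. To our knowledge, none of the four bounds
in~\eqref{known} has been improved. It is asked in~\cite{zhao} whether the
dependence of $Q_{\rm avg}$ on $\eps$ can be improved without the
dimensional factor.

A separate line of work shows that quadratic quantum speedups are fragile.
Grover's speedup disappears when the oracle is noisy~\cite{rs,rosmanis}. For
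a noiseless oracle, Tang and Wright~\cite{tw} proved that amplitude
estimation needs $\Omega(\min\{d,1/\eps^2\})$ queries when $U^\dagger$ is not
available. This does not decide the question of~\cite{zhao}. Their hard
instances have at least of order $1/\eps^2$ independent phases, hence about
as many gates, and for such $G$ the bound $1/\eps^2$ is weaker than $G/\eps$.

In this paper we answer the question and close both gaps in~\eqref{known}
for all $G$ from a polylogarithmic threshold up to $d^{1/5}$. We prove that
\begin{equation}
\label{new}
Q_{\rm avg}=\widetilde\Theta\left(
\min\left\{\frac{G}{\eps^2},\frac{\sqrt{Gd}}{\eps}\right\}\right),
\qquad
Q_\diamond=\widetilde\Theta\left(\frac d\eps\right).
\end{equation}
Thus each of the four bounds in~\eqref{known} is off by a polynomial factor.
We also prove that the average-case rate is $\widetilde\Theta(G/\eps)$ when
$U^\dagger$ can be queried. The upper bounds in~\eqref{new} come from an
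algorithm that locates the few eigenvalues at which a preliminary estimate is
wrong, and then probes the corresponding eigenvectors by resonance. The lower
bounds come from a sparse prior with Cauchy distributed phases.

Section~\ref{setup} fixes the model. Section~\ref{constr} defines the
estimator and the prior. The results are stated in Section~\ref{main} and
discussed in Section~\ref{concl}. All proofs are in Appendix~\ref{proofs}.

\section{Preliminaries}
\label{setup}

\subsection{Notations}

Let $n\ge2$ and $d=2^n$. For $G\geq 1$, let $\mathcal U_{n,G}$ be the set of
products of $G$ gates, each gate being an arbitrary element of $U(4)$ acting
on an arbitrary pair of the $n$ qubits. These circuits have no ancillas. The
set $\mathcal U_{n,G}$ is closed under multiplication by a phase.

For a $d\times d$ matrix $A$, we write $\|A\|$ for the operator norm and
$|A|_2=\|A\|_F/\sqrt d$ for the normalized Frobenius norm. With
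$\Phi=d^{-1/2}\sum_{i}|i\rangle|i\rangle$ we have
$\|(A\otimes I)\Phi\|=|A|_2$. The Choi vector of $U$ is
$\Phi_U=(U\otimes I)\Phi$. The trace distance between unit vectors is
$s(\psi,\psi')=(1-|\langle\psi,\psi'\rangle|^2)^{1/2}$.

We use the two losses of~\cite{zhao}. The average-case distance is defined by
$$
\davg(U,V)^2=\E\, s(U\psi,V\psi)^2=\frac{d}{d+1}\,s(\Phi_U,\Phi_V)^2,
$$
where $\psi$ is uniform on the unit sphere. The diamond distance
$\ddia(U,V)$ is the diamond norm of the difference of the two channels. Both
satisfy the triangle inequality and ignore global phases. Moreover
\begin{equation}
\label{equiv}
\begin{aligned}
\tfrac12\min_{|\omega|=1}|U-\omega V|_2&\le\davg(U,V)\le|U-V|_2,\\
\min_{|\omega|=1}\|U-\omega V\|&\le\ddia(U,V)\le2\|U-V\|.
\end{aligned}
\end{equation}
The first line follows from
$\min_\omega|U-\omega V|_2^2=2-2|\langle\Phi_U,\Phi_V\rangle|$. The second is
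standard, see~\cite{hkot}.

A learner with $T$ \emph{forward queries} is a quantum algorithm that applies
$U$ at most $T$ times and outputs a classical description of a unitary
$\hat U$. Ancillas, adaptivity and computation are unrestricted. A
\emph{controlled} forward query applies
$|0\rangle\langle0|\otimes I+|1\rangle\langle1|\otimes U$. We denote by
$Q_{\rm avg}$ the least $T$ for which some learner achieves
$\davg(\hat U,U)\le\eps$ with probability at least $2/3$ for every
$U\in\mathcal U_{n,G}$. We define $Q_\diamond$ in the same way with $\ddia$,
and $Q^{\pm}_{\rm avg}$ by allowing queries to both $U$ and $U^\dagger$.

The letters $c,C$ denote positive universal constants that may change from
line to line. In $\Ot(F)$ and $\widetilde\Theta(F)$ we omit a fixed power of
$\log(2nGF/\eps)$.

\subsection{Standard learning methods}

The first method prepares copies of $\Phi_U$, at one query each, and performs
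hypothesis selection~\cite{bo} over a net. For $M$ hypotheses it needs
$\mathcal O(\log M/\eps^2)$ queries~\cite{zhao}.

The second method is the bootstrap of~\cite{hkot}. Given an estimate $V$, it
learns the power $(V^\dagger U)^L$, in which the error is magnified $L$ times.
This requires $\|U-V\|\lesssim1/L$ in operator norm. In~\cite{zhao} the
operator norm is controlled by $\|A\|\le\sqrt d\,|A|_2$, so that even
constant accuracy in operator norm costs $d\log M$ queries. Our main
algorithmic task is to lower this cost to about $d$.

\section{The estimator and the prior distribution}
\label{constr}

\subsection{Pseudo-Bayesian selection}

Let $\psi_1,\dots,\psi_M$ be known unit vectors in $\mathbb C^k$, and suppose
that we hold $N$ copies of one of them, $\psi_{i_0}$. We measure each copy
with the uniform rank-one measurement, whose outcome $v$ has density
$k|\langle v,\psi_{i_0}\rangle|^2$ on the unit sphere. Given the outcomes
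$v_1,\dots,v_N$, we draw an index $\hat\imath$ from the pseudo-posterior
\begin{equation}
\label{post}
\hat\pi(i)\propto\prod_{j=1}^N|\langle v_j,\psi_i\rangle|,
\end{equation}
which is the uniform prior times the square root of the likelihood. We call
this step \emph{selection}. Tempering the likelihood is a classical
device~\cite{wh}, and pseudo-posteriors were used for state tomography
in~\cite{ma}. What remains is to choose the vectors $\psi_i$.

\subsection{Definition of the resonance experiment}

Throughout, we put
$$
\kappa=\frac1{32},\qquad \beta=d^{-2/5},\qquad
\tau=\left\lfloor\frac1{4\beta}\right\rfloor .
$$
An eigenvalue $\lambda$ of a unitary $W$ is an \emph{outlier} if
$|\lambda-1|\ge\kappa$. If $|W-I|_2\le\beta$, there are at most
$d\beta^2/\kappa^2$ outliers. Each of their eigenvectors has weight only
$1/d$ in the Choi vector. A Grover iteration can increase this weight, but
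only if its phase matches the eigenvalue~\cite{long,hoyer}.

\begin{definition}
\label{defexp}
For $|\varphi|=1$, let $R_\varphi=I+(\varphi-1)\Phi\Phi^\dagger$ and
$$
\psi_\varphi(W)=\big(R_\varphi(W\otimes I)\big)^\tau\Phi .
$$
For a finite nonempty subset $\mathcal L$ of the unit circle, with orthonormal
labels $|\varphi\rangle$, let
$$
\Psi_{\mathcal L}(W)=\frac1{\sqrt{2|\mathcal L|}}\sum_{\varphi\in\mathcal L}
|\varphi\rangle\Big(|0\rangle\,\psi_\varphi(W)
+|1\rangle\,(W\otimes I)\psi_\varphi(W)\Big).
$$
We say that $\mathcal L$ \emph{covers} $W$ if $|W-I|_2\le\beta$ and every
outlier of $W$ is within $1/(4\tau)$ of a point of $\mathcal L$.
\end{definition}

One copy of $\Psi_{\mathcal L}(W)$ costs $\tau+1$ controlled forward queries.
Algorithm~\ref{algo} uses this experiment to reach constant accuracy in
operator norm. If the family in its last step is empty, it returns an
arbitrary index.

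\begin{algorithm}[ht]
\caption{Constant accuracy in operator norm}
\label{algo}
Input: unitaries $W_1,\dots,W_M$, controlled forward queries to one of them,
$W=W_{i_0}$, and a failure probability $\delta$.
\begin{description}
\item[Step 1: centering.] By selection on Choi vectors, find $V$ with
$|W-V|_2\le\beta$. Replace $W$ and all $W_i$ by $V^\dagger W$ and
$V^\dagger W_i$.
\item[Step 2: spectrum.] Start with $\mathcal L=\{1\}$ and repeat the
following $N_0=\lceil8\kappa^{-2}d\log(4d/\delta)\rceil$ times. Apply the
Hadamard test for $W$ to a maximally mixed state. If the outcome is ``$-$'',
run phase estimation with accuracy $1/(4\tau)$ on the remaining state and add
the result to $\mathcal L$. Abort if ``$-$'' occurs more than $N_0\beta^2/2$
times.
\item[Step 3: resonance.] Among the $W_i$ covered by $\mathcal L$, select
$W_{\hat\imath}$ such that
$$
\|\Psi_{\mathcal L}(W_{\hat\imath})-\Psi_{\mathcal L}(W)\|\le
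\eta_0:=\frac{\kappa^2\tau}{8\sqrt{d|\mathcal L|}} .
$$
\end{description}
\end{algorithm}

\begin{remark}
Step 2 costs about $d$ queries, but it does not depend on the hypotheses.
The factor $\log M$ enters only in Steps 1 and 3, where it multiplies a
smaller power of $d$.
\end{remark}

\subsection{Definition of the prior}

The lower bounds use a prior under which the matching phases are unknown.

\begin{definition}
\label{defprior}
Let $D=2^m\le d$, $0<p\le1/2$ and $0<\theta\le1$. Let $\nu_\theta$ be the law
of $e^{i\theta X}$, where $X$ is a standard Cauchy variable. The prior
$\pi_{D,p,\theta}$ is the law of
$$
U_z={\rm diag}(z_1,\dots,z_D)\otimes I_{d/D},\qquad
z_1,\dots,z_D\ \text{ i.i.d. }\sim(1-p)\delta_1+p\,\nu_\theta .
$$
We write $S=\{x:z_x\neq1\}$ for the set of marked sites.
\end{definition}

\begin{remark}
Since $\E e^{ij\theta X}=e^{-j\theta}$ for $j\ge0$, every polynomial $f$
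satisfies
\begin{equation}
\label{mvp}
\int f\,{\rm d}\nu_\theta=f(e^{-\theta}).
\end{equation}
This property of Cauchy disorder is familiar from Lloyd's model~\cite{lloyd}.
It applies here because forward queries produce polynomials in $z$. An inverse
query would introduce $\bar z$.
\end{remark}

\section{Query complexity analysis}
\label{main}

\subsection{Upper bounds for finite classes}

The first theorem needs no circuit structure.

\begin{theorem}
\label{thup}
Let $\mathcal C$ be a finite set of $d\times d$ unitaries, let
$\eps\in(0,1)$, and put
$$
K=\log\frac{2|\mathcal C|}{\eps},\qquad
B=\big(d+Kd^{4/5}\big)\log\frac{2d}{\eps}.
$$
There are learners that, for every $U\in\mathcal C$ and with probability at
least $9/10$, return $\hat U\in\mathcal C$ with
\begin{itemize}
\item[(a)] $\|\hat U-U\|\le\eps$, from $CB/\eps$ controlled forward queries;
\item[(b)] $|\hat U-U|_2\le\eps$, from $C\min\{K/\eps^2,\sqrt{KB}/\eps\}$
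controlled forward queries;
\item[(c)] $\davg(\hat U,U)\le\eps$, from $CK/\eps$ queries to $U$ and
$U^\dagger$.
\end{itemize}
\end{theorem}

\subsection{Lower bounds and optimal rates for circuits}

A circuit with $G=1$ can be learned with Heisenberg scaling and no
dimensional factor, so a lower bound requires a minimal number of gates.
Below, $C_0$ is a sufficiently large universal constant.

\begin{assume}
\label{A1}
With $\Lambda=\min\{n,\log_2(G/\eps^2)\}$, we have
$$
\eps\le10^{-4}\qquad\text{and}\qquad C_0\Lambda^2\le G\le d .
$$
\end{assume}

For instance, this holds for all $\eps\le10^{-4}$ when $C_0n^2\le G\le2^n$.

\begin{theorem}
\label{thlow}
Under Assumption~\ref{A1},
$$
Q_{\rm avg}\ge c\min\left\{\frac{G}{\Lambda^2\eps^2},
\frac{\sqrt{Gd}}{\Lambda\,\eps}\right\}.
$$
If in addition $G\ge C_0n^2$, then $Q_\diamond\ge c\,d/\eps$. Both bounds
remain true when controlled forward queries are allowed.
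\end{theorem}

The two theorems combine into our main result, in which the upper bounds use
ordinary, uncontrolled queries.

\begin{theorem}
\label{thmain}
For all $n\geq 2$, $G\geq 1$ and $\eps\in(0,1)$,
\begin{gather*}
Q_{\rm avg}=\Ot\left(\min\left\{\frac G{\eps^2},
\frac{\sqrt{Gd}+Gd^{2/5}}{\eps}\right\}\right),\\
Q_\diamond=\Ot\left(\frac{d+Gd^{4/5}}{\eps}\right),\qquad
Q^\pm_{\rm avg}=\Ot\left(\frac G\eps\right).
\end{gather*}
Consequently, under Assumption~\ref{A1}:
\begin{itemize}
\item[(i)] if $G\le d^{1/5}$ or $\eps\ge\sqrt{G/d}$, then
$Q_{\rm avg}=\widetilde\Theta\big(\min\{G/\eps^2,\sqrt{Gd}/\eps\}\big)$;
\item[(ii)] if $C_0n^2\le G\le d^{1/5}$, then
$Q_\diamond=\widetilde\Theta(d/\eps)$;
\item[(iii)] $Q^\pm_{\rm avg}=\widetilde\Theta(G/\eps)$.
\end{itemize}
\end{theorem}

The lower bound in (iii) is that of~\cite[Theorem~4]{zhao}, which states that
$\Omega(G/\eps)$ queries to $U$, $U^\dagger$ or their controlled versions are
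necessary.

\begin{remark}
Take $G=n^3$ and $\eps=\sqrt{G/d}$ in Theorem~\ref{thlow}. It follows that no
bound $Q_{\rm avg}\le{\rm poly}(n,G)/\eps^{a}$ holds with $a<2$. So the
question of~\cite{zhao} has a negative answer for forward queries, and by
(iii) a positive answer when the inverse is available.
\end{remark}

\begin{remark}
Up to logarithms, selection on Choi vectors is optimal for all
$\eps\ge\sqrt{G/d}$. For $G\le d^{1/5}$, Heisenberg scaling starts at this
accuracy. The upper bound in~\eqref{known} reaches it only at
$\eps=1/\sqrt d$.
\end{remark}

\section{Discussion and conclusion}
\label{concl}

We have determined, up to logarithms, the number of forward queries needed to
learn a circuit with between $C_0n^2$ and $2^{n/5}$ gates, at every accuracy
$\eps\le 10^{-4}$ and for both losses. In the average case, access to the
inverse saves a factor $\min\{1/\eps,\sqrt{d/G}\}$. In the worst case, the
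number of gates affects only logarithmic factors throughout this range.

Our bounds concern queries. Sampling from~\eqref{post} involves exponentially
many hypotheses, and efficient learning is already ruled out under a
cryptographic assumption in~\cite{zhao}.

Two questions are left open. For exponentially large circuits,
$G>d^{1/5}$, our bounds on $Q_\diamond$ do not match, and neither do those on
$Q_{\rm avg}$ when $\eps<\sqrt{G/d}$. We do not claim that the exponent $1/5$
is sharp. Also, with the inverse, (iii) gives $\Ot(G\sqrt d/\eps)$ queries in
diamond distance, and we do not know the optimal power of $G$ there.

\appendix

\section{Proofs}
\label{proofs}

\subsection{Preliminary lemmas for the proof of Theorem~\ref{thup}}

We start with the guarantee for selection. The rate is known~\cite{zhao}; we
give a proof in the form that we need.

\begin{lemma}
\label{select}
Let $\eta,\delta\in(0,1)$.
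\begin{itemize}
\item[(a)] If $N\ge16\eta^{-2}\log(M/\delta)$, the index drawn
from~\eqref{post} satisfies $s(\psi_{\hat\imath},\psi_{i_0})\le\eta$ with
probability at least $1-\delta$.
\item[(b)] Suppose that a unitary circuit with $q$ controlled queries to
$W\in\{W_1,\dots,W_M\}$ maps a fixed vector to $\Psi(W)$. Then
$q\lceil64\eta^{-2}\log(M/\delta)\rceil$ controlled queries suffice to find
$\hat\imath$ with $\|\Psi(W_{\hat\imath})-\Psi(W)\|\le\eta$, with probability
at least $1-\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Fix $i$ with $s=s(\psi_i,\psi_{i_0})>0$. Let $g$ be a standard complex
Gaussian vector in $\mathbb C^k$, and put $X=|\langle g,\psi_i\rangle|$ and
$Y=|\langle g,\psi_{i_0}\rangle|$. The direction of $g$ is uniform and
independent of $\|g\|^2$, which has mean $k$. Hence a measurement outcome $v$
satisfies
$$
A:=\E\frac{|\langle v,\psi_i\rangle|}{|\langle v,\psi_{i_0}\rangle|}=\E XY,
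\qquad \E(X-Y)^2=2-2A .
$$
The nonzero eigenvalues of
$\psi_i\psi_i^\dagger-\psi_{i_0}\psi_{i_0}^\dagger$ are $\pm s$. So
$X^2-Y^2=s(E_1-E_2)$ with $E_1,E_2$ independent standard exponential
variables, and $X^2,Y^2\le E_1+E_2$. We have $\E(E_1-E_2)^2=2$ and
$\E(E_1+E_2)(E_1-E_2)^2=8$. By the Cauchy--Schwarz inequality,
\begin{align*}
4s^4=\big[\E(X^2-Y^2)^2\big]^2
&\le\E(X-Y)^2\;\E\big[(X+Y)^2(X^2-Y^2)^2\big]\\
&\le(2-2A)\cdot32s^2 .
\end{align*}
Thus $A\le1-s^2/16$. Finally $\hat\pi(i)\le\hat\pi(i)/\hat\pi(i_0)$, so
$\Prob(\hat\imath=i)\le A^N\le e^{-Ns^2/16}$. We sum over the indices with
$s>\eta$.

(b) Run the circuit under the control of an extra qubit. With $q$ controlled
queries this prepares
$\psi=(|0\rangle\Psi_{\rm in}+|1\rangle\Psi(W))/\sqrt2$, where
$\Psi_{\rm in}$ is the fixed input. For two hypotheses, with
$h=\langle\Psi,\Psi'\rangle$,
$$
|\langle\psi,\psi'\rangle|^2=\frac{|1+h|^2}{4}
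\le\frac{1+{\rm Re}\,h}{2}=1-\frac{\|\Psi-\Psi'\|^2}{4}.
$$
So $\|\Psi-\Psi'\|\le2s(\psi,\psi')$, and we apply (a) with $\eta/2$.
\end{proof}

In the next two lemmas we assume $d\ge2^{24}$, which ensures
$\kappa\tau\ge5$.

\begin{lemma}
\label{reson}
Let $|W-I|_2\le\beta$, and let $(e_j)$ be an orthonormal eigenbasis of $W$,
with eigenvalues $\lambda_j$. Then
$\psi_\varphi(W)=\sum_jx_j(\varphi)\,e_j\otimes\bar e_j$ for some
coefficients $x_j(\varphi)$. If $\lambda_j$ is an outlier and
$|\varphi-\lambda_j|\le1/(4\tau)$, then
$$
|x_j(\varphi)|\ge\frac{\kappa\tau}{4\sqrt d}.
$$
\end{lemma}

\begin{proof}
We have $\Phi=d^{-1/2}\sum_je_j\otimes\bar e_j$, and the span of the vectors
$e_j\otimes\bar e_j$ is invariant under $W\otimes I$ and $R_\varphi$. This
proves the first claim.

Write $W$ for $W\otimes I$, and let $\chi_k=(R_\varphi W)^k\Phi$. From
$$
\chi_{k+1}-\varphi^{k+1}\Phi
=R_\varphi W(\chi_k-\varphi^k\Phi)+\varphi^kR_\varphi(W-I)\Phi
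$$
we get $\|\chi_k-\varphi^k\Phi\|\le k\beta\le1/4$ for $k\le\tau$. Put
$a_k=\langle\Phi,W\chi_k\rangle=\varphi^{-1}\langle\Phi,\chi_{k+1}\rangle$.
Then $|a_k-\varphi^k|\le1/4$ for $k<\tau$, and therefore
$$
|a_k-\lambda_j^k|\le\tfrac14+k|\varphi-\lambda_j|\le\tfrac12 .
$$
The coefficient $y_k$ of $e_j\otimes\bar e_j$ in $\sqrt d\,\chi_k$ satisfies
$y_0=1$ and $y_{k+1}=\lambda_jy_k+(\varphi-1)a_k$. Hence
$$
y_\tau=\lambda_j^\tau+(\varphi-1)\sum_{k=0}^{\tau-1}\lambda_j^{\tau-1-k}a_k .
$$
Every term of the sum is within $1/2$ of $\lambda_j^{\tau-1}$, so the sum has
modulus at least $\tau/2$. Since $|\varphi-1|\ge\kappa-1/(4\tau)$, we obtain
$|y_\tau|\ge\kappa\tau/2-9/8\ge\kappa\tau/4$.
\end{proof}

\begin{lemma}
\label{separ}
If $\mathcal L$ covers both $W$ and $W'$, and
$\|\Psi_{\mathcal L}(W)-\Psi_{\mathcal L}(W')\|\le\eta_0$, then
$\|W-W'\|\le4\kappa=1/8$.
\end{lemma}

\begin{proof}
Let $\Delta=W-W'$, and let $P,P'$ be the spectral projectors of $W,W'$ on
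their outliers. Write $\psi_\varphi=\psi_\varphi(W)$ and
$\psi'_\varphi=\psi_\varphi(W')$, and omit the factors $\otimes I$. Since
$\Delta\psi_\varphi=(W\psi_\varphi-W'\psi'_\varphi)
-W'(\psi_\varphi-\psi'_\varphi)$,
$$
\eta_0^2\ge\frac1{2|\mathcal L|}\sum_{\varphi\in\mathcal L}
\Big(\|\psi_\varphi-\psi'_\varphi\|^2+\|W\psi_\varphi-W'\psi'_\varphi\|^2\Big)
\ge\frac1{4|\mathcal L|}\sum_{\varphi\in\mathcal L}\|\Delta\psi_\varphi\|^2 .
$$
The vectors $\bar e_j$ are orthonormal, and every outlier of $W$ is matched by
some $\varphi\in\mathcal L$. So Lemma~\ref{reson} gives
$$
\sum_{\varphi\in\mathcal L}\|\Delta\psi_\varphi\|^2
=\sum_{\varphi\in\mathcal L}\sum_j|x_j(\varphi)|^2\|\Delta e_j\|^2
\ge\frac{\kappa^2\tau^2}{16d}\|\Delta P\|_F^2 .
$$
By the definition of $\eta_0$, this yields $\|\Delta P\|\le\kappa$. By
symmetry, $\|\Delta P'\|\le\kappa$. Next,
$\Delta^\dagger=-W^\dagger\Delta W'^\dagger$ and $W'$ commutes with $P'$, so
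$\|P'\Delta\|=\|\Delta^\dagger P'\|=\|\Delta P'\|\le\kappa$. Now decompose
$$
\Delta=\Delta P+P'\Delta(I-P)+(I-P')\big[(W-I)-(W'-I)\big](I-P).
$$
The last term has norm at most $2\kappa$, because $\|(W-I)(I-P)\|\le\kappa$
and $\|(I-P')(W'-I)\|\le\kappa$.
\end{proof}

\begin{lemma}
\label{base}
For any $d$, there is a learner that returns $\hat\imath$ with
$\|W_{\hat\imath}-W\|\le1/8$, with probability at least $1-\delta$, from at
most
$$
C\Big(d+d^{4/5}\log\frac{4M}\delta\Big)\log\frac{4d}\delta
$$
controlled forward queries to $W\in\{W_1,\dots,W_M\}$.
\end{lemma}

\begin{proof}
If $d<2^{24}$, we tensor all unitaries with an identity to reach dimension
$2^{24}$. This preserves operator norms and only changes $C$. We then run
Algorithm~\ref{algo}. Put $K_0=\log(4M/\delta)$ and $\ell=\log(4d/\delta)$.

By Lemma~\ref{select}(b), Step 1 fails with probability at most $\delta/4$ and
costs $CK_0/\beta^2=CK_0d^{4/5}$ queries. Assume that it succeeds, so that
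$|W-I|_2\le\beta$ after centering.

In Step 2, the maximally mixed state is a uniformly random eigenvector $e_j$
of $W$. The Hadamard test leaves $e_j$ unchanged and returns ``$-$'' with
probability $|1-\lambda_j|^2/4$. Phase estimation~\cite{cemm} with $C\tau$
controlled forward queries returns a point of the unit circle within
$1/(4\tau)$ of $\lambda_j$, with probability at least $1/2$. Ignore the abort
rule for a moment. A given outlier is then found in each trial with
probability at least $\kappa^2/(8d)$. So all outliers are found, except with
probability $de^{-\ell}=\delta/4$. The number of outcomes ``$-$'' is binomial
with mean at most $N_0\beta^2/4$. By Chernoff's bound, the abort rule applies
with probability at most $\exp(-N_0\beta^2/12)\le e^{-\ell}\le\delta/4$. In
all cases $|\mathcal L|\le Cd\beta^2\ell$, and the step costs at most
$N_0+C\tau N_0\beta^2\le Cd\ell$ queries.

If $\mathcal L$ covers $W$, then Lemma~\ref{select}(b) carries out Step 3 with
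failure probability $\delta/4$. Its cost is at most
$$
C\,\frac{\tau K_0}{\eta_0^2}\le C\,\frac{K_0\,d\,|\mathcal L|}{\tau}
\le CK_0\,d^2\beta^3\ell=CK_0\,d^{4/5}\ell .
$$
We conclude with Lemma~\ref{separ}.
\end{proof}

The last two lemmas magnify small errors. The first is the estimate behind the
bootstrap of~\cite{hkot}. The second uses amplitude amplification~\cite{bhmt},
which also underlies state tomography with inverse queries~\cite{acgn}.

\begin{lemma}
\label{power}
Let $L\ge1$ be an integer, and let $A_1,A_2$ be unitaries with
$\|A_i-I\|\le1/(2L)$. Then
$$
\|A_1^L-A_2^L\|\ge\frac L2\|A_1-A_2\|,\qquad
|A_1^L-A_2^L|_2\ge\frac L2|A_1-A_2|_2 .
$$
\end{lemma}

\begin{proof}
With $\Delta=A_1-A_2$ we have
$A_1^L-A_2^L=\sum_{j+k=L-1}A_1^j\Delta A_2^k$. In either norm, each term
differs from $\Delta$ by at most $\|A_1^j-I\|+\|A_2^k-I\|\le1/2$ times the
norm of $\Delta$.
\end{proof}

\begin{lemma}
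\label{amplif}
Let $\phi$ be a unit vector and $L\ge1$. For $i=1,2$, let $\xi_i\perp\phi$ be
unit vectors, let $0\le\alpha_i\le\pi/(4L)$, and put
$\psi_i^{(L)}=\cos(L\alpha_i)\phi+\sin(L\alpha_i)\xi_i$. Then
$$
s\big(\psi_1^{(L)},\psi_2^{(L)}\big)\ge
\frac L2\,s\big(\psi_1^{(1)},\psi_2^{(1)}\big).
$$
\end{lemma}

\begin{proof}
Consider unit vectors proportional to $\phi+w_1$ and $\phi+w_2$, where
$w_i\perp\phi$ and $\|w_i\|\le1$. Their trace distance satisfies
$$
s^2=\frac{\|w_1-w_2\|^2+\big(\|w_1\|^2\|w_2\|^2-|\langle w_1,w_2\rangle|^2\big)}
{(1+\|w_1\|^2)(1+\|w_2\|^2)} .
$$
The bracket is the Gram determinant of $w_1$ and $w_2-w_1$, so it lies between
$0$ and $\|w_1\|^2\|w_1-w_2\|^2$. Hence
\begin{equation}
\label{gnom}
\tfrac12\|w_1-w_2\|\le s\le\|w_1-w_2\| .
\end{equation}
Put $u_i=\tan\alpha_i$ and $h_i=\tan(L\alpha_i)\le1$. The function
$h(u)=\tan(L\arctan u)$ has derivative $L(1+h^2)/(1+u^2)\ge L$ on the relevant
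interval. So $h_i\ge Lu_i$ and $|h_1-h_2|\ge L|u_1-u_2|$, and
$$
\|h_1\xi_1-h_2\xi_2\|^2=(h_1-h_2)^2+h_1h_2\|\xi_1-\xi_2\|^2
\ge L^2\|u_1\xi_1-u_2\xi_2\|^2 .
$$
We apply~\eqref{gnom} to $w_i=h_i\xi_i$ and to $w_i=u_i\xi_i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thup}}

\begin{proof}
Each learner below makes at most $\log_2(1/\eps)+3$ calls to
Lemma~\ref{select} or Lemma~\ref{base}. We give each call failure probability
$\delta=\eps/100$, so that all calls succeed with probability at least $9/10$.
A call to Lemma~\ref{base} with at most $|\mathcal C|$ hypotheses then uses at
most $CB$ queries.

(a) A first call to Lemma~\ref{base} gives $V\in\mathcal C$ with
$\|V-U\|\le1/8$. Suppose that we have $V\in\mathcal C$ with
$\|V-U\|\le1/(2L)$, where $L\ge4$ is a power of two. Consider the family
\begin{equation}
\label{family}
\big\{(V^\dagger U')^L:\ U'\in\mathcal C,\ \|U'-V\|\le1/(2L)\big\},
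\end{equation}
indexed by $U'$. One query to $(V^\dagger U)^L$ costs $L$ queries to $U$. By
Lemmas~\ref{base} and~\ref{power}, $CLB$ queries give $U'\in\mathcal C$ with
$\|U'-U\|\le1/(4L)$. We replace $V$ by $U'$ and double $L$, until the error
bound is at most $\eps$. The costs form a geometric series with sum at most
$CB/\eps$.

(b) Lemma~\ref{select}(b) applied to Choi vectors uses $CK/\eps^2$ queries.
This is the smaller of the two bounds when $L_0:=\sqrt{K/B}/\eps<1$.
Otherwise, let $L$ be the largest power of two not exceeding $L_0$. As
$K\le CB$, we may enlarge $B$ by a constant factor and assume $L\le1/\eps$.
The procedure of (a) finds $V$ with $\|V-U\|\le1/(2L)$ from $CLB$ queries. We
then apply Lemma~\ref{select}(b) to the Choi vectors of the
family~\eqref{family}, with $\eta=L\eps/2$. By Lemma~\ref{power}, the selected
$\hat U$ satisfies $|\hat U-U|_2\le\eps$. The total cost is at most
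$$
CLB+C\,\frac{K}{L\eps^2}\le C\,\frac{\sqrt{KB}}{\eps}.
$$

(c) Let $\alpha(U,V)=\arcsin s(\Phi_U,\Phi_V)$, so that $\davg\le\alpha$.
Selection on Choi vectors gives $V\in\mathcal C$ with $\alpha(U,V)\le\pi/4$
from $CK$ queries. Suppose that $\alpha(U,V)\le a\le\pi/4$, and let $L$ be the
largest odd integer not exceeding $\pi/(4a)$. Then $L\ge\pi/(12a)$.

For $U'\in\mathcal C$ with $\alpha=\alpha(U',V)\le a$, write
$\Phi_{U'}=\cos\alpha\,\Phi_V+\sin\alpha\,\xi$ up to a phase, with
$\xi\perp\Phi_V$. The reflection about $\Phi_V$ is known. The reflection about
$\Phi_{U'}$ is $(U'\otimes I)(2\Phi\Phi^\dagger-I)(U'^\dagger\otimes I)$, and
costs two queries. Their product rotates the plane of $\Phi_V$ and $\xi$ by
$2\alpha$. So $L$ queries prepare $\cos(L\alpha)\Phi_V+\sin(L\alpha)\xi$ up to
a phase. We apply Lemma~\ref{select}(a) to these vectors with $\eta=1/24$. By
Lemma~\ref{amplif}, the selected $U'$ satisfies
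$$
\alpha(U',U)\le\frac\pi2\,s(\Phi_{U'},\Phi_U)\le\frac{\pi\eta}{L}\le\frac a2 .
$$
Thus $a$ is halved with $CK/a$ queries. We repeat until $a\le\eps$.
\end{proof}

\subsection{Preliminary results for the proof of Theorem~\ref{thlow}}

We bound the number of marked sites that a learner can find. As in the
arguments of~\cite{rs,rosmanis,tw}, we use a measure of progress that grows
only linearly with the number of queries.

Fix $p$ and $\theta$. For a polynomial $f$ in one variable with coefficients
in a Hilbert space, put
$$
a=f(1),\qquad b=\int f\,{\rm d}\nu_\theta,\qquad
v=\int\|f-b\|^2\,{\rm d}\nu_\theta,
$$
and define the nonnegative quadratic form
$$
w(f)=p\,\big(v+4\|b-a\|^2\big).
$$

\begin{lemma}
\label{onesite}
For $z\sim(1-p)\delta_1+p\,\nu_\theta$ with $p\le1/2$, we have
\begin{align}
w(zf)&\le w(f)+16p\theta\,\E\|f(z)\|^2,\label{step}\\
\E\big[\mathbf 1_{\{z\neq1\}}\|f(z)\|^2\big]&\le w(f)+4p\,\E\|f(z)\|^2.
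\label{read}
\end{align}
\end{lemma}

\begin{proof}
We use twice the bounds $\|a\|^2\le2\,\E\|f(z)\|^2$ and
$\|b\|^2\le2\|b-a\|^2+2\|a\|^2$. Let $r=e^{-\theta}$ and
$\gamma=1-r\le\theta$.

Multiplication by $z$ leaves $a$ unchanged. By~\eqref{mvp}, it replaces $b$ by
$rb$. It preserves $\int\|f\|^2{\rm d}\nu_\theta=v+\|b\|^2$, so it increases
$v$ by
$$
(1-r^2)\|b\|^2\le2\gamma\|b\|^2\le4\gamma\|b-a\|^2+4\gamma\|a\|^2 .
$$
By convexity,
$\|rb-a\|^2=\|r(b-a)-\gamma a\|^2\le r\|b-a\|^2+\gamma\|a\|^2$. So the term
$4\|b-a\|^2$ increases by at most $-4\gamma\|b-a\|^2+4\gamma\|a\|^2$. The
terms in $\|b-a\|^2$ cancel, and $w(zf)-w(f)\le8p\gamma\|a\|^2$. This
proves~\eqref{step}.

Since $\nu_\theta$ has no atom, the left side of~\eqref{read} equals
$p(v+\|b\|^2)$, which is at most $w(f)+2p\|a\|^2$.
\end{proof}

\begin{lemma}
\label{search}
Let $U_z\sim\pi_{D,p,\theta}$. If an algorithm makes $T$ controlled forward
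queries to $U_z$ and outputs a set $\hat S\subseteq\{1,\dots,D\}$, then
$$
\E|\hat S\cap S|\le16\,p\,\theta\,T+4p\,\E|\hat S| .
$$
\end{lemma}

\begin{proof}
We defer all measurements. At every time, the state of the algorithm is then a
unit vector $\Psi(z)$ that is a polynomial in $z_1,\dots,z_D$. Let $w_x(\Psi)$
be the form $w$ applied in the variable $z_x$ and averaged over the other
variables. It has three properties. It is invariant under isometries that do
not depend on $z$. It is additive over fixed orthogonal decompositions of the
Hilbert space. It is invariant under multiplication by $z_y$ for $y\neq x$,
because $|z_y|=1$.

A controlled query maps $\Psi$ to $\Pi_0\Psi+\sum_{x=1}^Dz_x\Pi_x\Psi$, where
$\Pi_0,\dots,\Pi_D$ are fixed orthogonal projectors with sum $I$. By the three
properties and~\eqref{step}, it increases $w_x$ by at most
$16p\theta\,\E\|\Pi_x\Psi\|^2$. So it increases $\sum_xw_x$ by at most
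$16p\theta$. The initial state does not depend on $z$, hence the final state
satisfies
$$
\sum_xw_x(\Psi)\le16\,p\,\theta\,T .
$$
Let $\Gamma_x$ be the projector on the outputs with $x\in\hat S$. We
apply~\eqref{read} to $\Gamma_x\Psi$ and use
$w_x(\Gamma_x\Psi)\le w_x(\Psi)$. This gives
$$
\Prob(x\in\hat S\cap S)\le w_x(\Psi)+4p\,\Prob(x\in\hat S),
$$
and we sum over $x$.
\end{proof}

We now turn a learner into such an algorithm. By~\cite[Corollary~7.6]{barenco},
a one-qubit gate with $m-1$ controls is a product of $\mathcal O(m^2)$
two-qubit gates, without ancillas. So there is a constant $c_0$ such that
$c_0m^2$ gates suffice to multiply one basis vector of $m$ qubits by any
phase. In particular, $U_z$ has a circuit with $c_0m^2|S|$ gates.

\begin{lemma}
\label{reduce}
Let $t\ge100$ be real, and suppose that $2^9t\le D=2^m\le d$ and
$2c_0m^2t\le G$. Consider a learner for $\mathcal U_{n,G}$ with error $\eps$,
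success probability $2/3$ and $T$ controlled forward queries. Put
$$
\theta=80\,\eps\sqrt{D/t}\quad\text{for the loss }\davg,\qquad
\theta=10\,\eps\quad\text{for the loss }\ddia .
$$
If $\theta\le1$, then $T\ge D/(1024\,\theta)$.
\end{lemma}

\begin{proof}
Let $p=t/D\le2^{-9}$, draw $U_z\sim\pi_{D,p,\theta}$, and put
$S'=\{x:|z_x-1|\ge\theta/2\}\subseteq S$. A standard Cauchy variable satisfies
$1\le|X|\le3$ with probability at least $1/4$, and then
$|e^{i\theta X}-1|\ge2\theta/\pi$. So $|S|$ and $|S'|$ are binomial, with
$\E|S|=t$ and $\E|S'|\ge t/4$. By Chebyshev's inequality, the event
$$
\mathcal E=\{|S|\le2t,\ |S'|\ge t/8\}
$$
has probability at least $1-17/t\ge3/4$. On $\mathcal E$ we have
$U_z\in\mathcal U_{n,G}$.

Run the learner, with output $\hat U$. Let $\hat S$ be the first set of size at
most $2t$, in a fixed order, for which some $U_{z'}$ with $z'=1$ outside
$\hat S$ is within distance $\eps$ of $\hat U$. If there is no such set, let
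$\hat S=\emptyset$. With probability at least $1/2$, the event $\mathcal E$
holds and the learner succeeds. In that case $z'$ exists, and $U_z$ and
$U_{z'}$ are within distance $2\eps$. Also $z_x=z'_x=1$ on at least
$D-4t\ge D/2$ sites.

For the loss $\davg$, \eqref{equiv} gives a phase $\omega$ with
$|U_z-\omega U_{z'}|_2\le4\eps$. The common unmarked sites show that
$|1-\omega|\le4\sqrt2\,\eps$, hence $|U_z-U_{z'}|_2\le10\eps$. Therefore
$$
\frac{\theta^2}{4}\,|S'\setminus\hat S|\le100\,\eps^2D=\frac{\theta^2t}{64},
$$
that is, $|S'\setminus\hat S|\le t/16$. For the loss $\ddia$, the same argument
gives $\|U_z-U_{z'}\|\le4\eps<\theta/2$, so that $S'\subseteq\hat S$. In both
cases $|\hat S\cap S|\ge t/16$.

By Lemma~\ref{search},
$$
\frac t{32}\le\E|\hat S\cap S|\le16p\theta T+8pt\le16p\theta T+\frac t{64}.
$$
Hence $T\ge t/(1024\,p\theta)=D/(1024\,\theta)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thlow}}

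\begin{proof}
Take $C_0=\max\{200c_0,\,51200\}$. For the average-case bound, put
$t=100G/(C_0\Lambda^2)$, so that $100\le t\le G/2^9\le d/2^9$. Let $D=2^m$ be
the largest power of two not exceeding $\min\{d,\,t/(6400\eps^2)\}$. Since
$\eps\le10^{-4}$,
$$
D\ge\min\left\{d,\frac{t}{12800\,\eps^2}\right\}\ge2^9t .
$$
Moreover $m\le\Lambda$, so $2c_0m^2t\le G$, and $\theta=80\eps\sqrt{D/t}\le1$.
Lemma~\ref{reduce} yields
$$
T\ge c\,\frac{\sqrt{tD}}{\eps}
\ge c\min\left\{\frac{t}{\eps^2},\frac{\sqrt{td}}{\eps}\right\},
$$
which is the first claim.

For the diamond distance, take $t=100$ and $D=d$. The conditions of
Lemma~\ref{reduce} hold because $d\ge G\ge C_0n^2$. We get
$T\ge d/(10240\,\eps)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmain}}

\begin{proof}
We first pass from finite classes to circuits. For $\zeta\in(0,1)$, the group
$U(4)$ has a $(\zeta/G)$-net in operator norm with at most $(3G/\zeta)^{32}$
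points. Each gate has at most $n^2$ positions. So $\mathcal U_{n,G}$ has a
$\zeta$-net $\mathcal C$ with $\log|\mathcal C|\le CG\log(2nG/\zeta)$.

Let $F$ be one of the four expressions
$$
\frac G{\eps^2},\qquad\frac{\sqrt{Gd}+Gd^{2/5}}{\eps},\qquad
\frac{d+Gd^{4/5}}{\eps},\qquad\frac G\eps .
$$
The corresponding learner of Theorem~\ref{thup}, applied to $\mathcal C$ with
accuracy $\eps/4$, makes $T\le CF\log^2(2nGF/(\eps\zeta))$ queries. We choose
$\zeta=(\eps/(2nGF))^{C'}$ with a large constant $C'$. Then $T=\Ot(F)$,
$\zeta\le\eps/4$ and $T\zeta\le1/5$.

Let $U\in\mathcal U_{n,G}$, and let $U'\in\mathcal C$ satisfy
$\|U-U'\|\le\zeta$. Replacing the queries to $U'$ by queries to $U$ changes
the final purified state by at most $T\zeta$ in norm. So, when run on $U$, the
learner outputs a unitary within $\eps/4$ of $U'$ with probability at least
$9/10-1/5>2/3$. By~\eqref{equiv} and the triangle inequality, its loss with
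respect to $U$ is then at most $\eps$.

Next we remove the controls, following Tang and Wright~\cite{tw2}. Consider a
learner with exactly $T$ controlled forward queries and deferred measurements.
On the oracle $\omega U$, its final state has the form
$\sum_{k=0}^T\omega^k\Psi_k$. Add a counter, and a spare $d$-dimensional
register in the state $|0\rangle$. Replace each controlled query by the
following operation: if the control is $1$, apply $U$ to the target and
increment the counter; otherwise apply $U$ to the spare register. With
controlled swaps, this takes one ordinary query. The final state becomes
$$
\sum_{k=0}^T\Psi_k\otimes|k\rangle\otimes U^{T-k}|0\rangle .
$$
Discarding the two added registers leaves $\sum_k\Psi_k\Psi_k^\dagger$. This is
the state of the original learner on $\omega U$ for a uniformly random phase
$\omega$. Since $\omega U\in\mathcal U_{n,G}$ and the losses ignore phases, the
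success probability is still at least $2/3$. This proves the upper bounds.

Finally, if $G\le d^{1/5}$, then $Gd^{2/5}\le\sqrt{Gd}$ and $Gd^{4/5}\le d$. If
$\eps\ge\sqrt{G/d}$, then $G/\eps^2\le\sqrt{Gd}/\eps$. So (i) and (ii) follow
from Theorem~\ref{thlow}, and (iii) follows from the lower bound
of~\cite[Theorem~4]{zhao}.
\end{proof}

\end{document}
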